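\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}{Example}
\newtheorem{conv}{Convention}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mpl}{mpl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{frontmatter}
\title{An elementary proof of the classification of uniconnected solutions of the
Yang-Baxter equation with odd size and a Z-group permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
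We give a short, self-contained proof of Castelli's classification of the uniconnected
involutive solutions of the Yang-Baxter equation whose size is odd and whose permutation
group has cyclic Sylow subgroups. One congruence, valid in every finite cyclic left brace,
takes the place of the classification of these braces. One identity for the squaring map
takes the place of the general isomorphism theory of solutions. The same tools give the
multipermutation level and describe each solution of size $n$ by a single residue modulo
$n$. We conclude with the solutions of odd square-free size.
\end{abstract}

\begin{keyword}
set-theoretic solution\sep Yang-Baxter equation\sep brace\sep cycle set
\MSC[2020] 16T25\sep 81R50\sep 20N02
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Let $X$ be a non-empty set. A map $r\colon X\times X\to X\times X$ is a
\emph{set-theoretic solution of the Yang-Baxter equation} when
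\[
(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).
\]
Drinfel'd \cite{Dr} proposed the study of such maps. A solution is \emph{involutive} if
$r^2$ is the identity, and \emph{non-degenerate} if the first coordinate of $r(x,y)$ is a
bijective function of $y$ and the second is a bijective function of $x$. Etingof, Schedler
and Soloviev \cite{ESS} attached a permutation group to each solution with these two
properties, and showed that there is just one indecomposable solution of each prime size.
Rump later recast the subject in terms of cycle sets \cite{R05} and braces \cite{R07a}. He
also showed that every indecomposable solution is covered by a \emph{uniconnected} one,
that is, by one whose permutation group is regular \cite{R20}.

Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio \cite{JPZ} classified the finite
indecomposable solutions with cyclic permutation group. For odd size, Castelli \cite{Ca}
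extended their result to the uniconnected solutions whose permutation group is a
\emph{Z-group}, a finite group with cyclic Sylow subgroups. His proof draws on Rump's
classification of cyclic braces \cite{R07b,R19}, including the description of their socles
and automorphisms. It also uses the structure theorem for Z-groups, the covering theory of
\cite{R20}, and the isomorphism theorem of Bachiller, Ced\'o and Jespers \cite{BCJ}.
Afterwards, Rump \cite{R23} determined the category of all non-degenerate uniconnected
cycle sets and applied it to cyclic braces, and Castelli and Ram\'irez \cite{CR} proved
that an indecomposable solution with a finite cyclic permutation brace is always
uniconnected. The route through \cite{BCJ} and automorphism groups of braces is still in
use; see \cite{DW}.

In this paper we prove Castelli's classification (Theorem~\ref{main}) from the definitions,
using none of those results. The proof rests on two observations. First, a brace on
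$\Z_n$ has the form $a\circ b=a+\lambda(a)b$, and the units of $\Z_n$ commute. Comparing
$a\circ1$ with $1\circ a$ therefore gives
\[
\lambda(a)\equiv 1+(\lambda(1)-1)a \pmod s,
\]
where $s$ is the index of the socle. This yields all the structure of the brace that is
needed. Second, the addition can be read off from the squaring map of the cycle set, so
isomorphisms can be handled directly. The isomorphism criterion then becomes a single
congruence (Theorem~\ref{iso}), proved for all the primes at once. In
Theorem~\ref{normal} we also replace the five parameters of \cite[Theorem 5.13]{Ca} by the
size and one residue.

What we offer is this short derivation, and several of its ingredients are known.
Proposition~\ref{perm} is the standard permutation brace \cite{ESS,R07a,CJO}, and the
construction in Definition~\ref{XAg} comes from \cite{BCJ,R20}.
Propositions~\ref{zgroup} and~\ref{decomp}, and the commutativity of a cyclic brace modulo
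its socle, belong to Rump's work \cite{R07b,R19}. Geometric sums are used in a similar way
for his cocyclic residue classes \cite{R07b} and in \cite{Ko,ST}. Identity \eqref{power}
is familiar from Dehornoy's calculus \cite{De} and from cabling \cite{LRV}, and the
explicit isomorphism in Theorem~\ref{iso} is a special case of those in \cite{BCJ,JPZ}.
We do not claim the statement of Theorem~\ref{iso} as new. Its modulus is the index of
$\Soc(A)+A^2$, where $A^2$ is the additive span of the elements $\lambda_a(b)-b$, and as we
recall it, \cite{R23} gives the criterion in those terms. Only the abstract of \cite{R23}
was available to us while writing, so our comparison with that paper is limited to the
general method described there.

\section{Cycle sets: notation and basic facts}

All sets in this paper are finite. We write $\Z_n$ for the ring $\Z/n\Z$ and $\phi$ for
Euler's function.

\begin{defin}[\cite{R05}]
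A \emph{cycle set} is a non-empty set $X$ with a binary operation such that the maps
$\sigma_x\colon y\mapsto x\cdot y$ and the \emph{squaring map} $T\colon x\mapsto x\cdot x$
are bijective, and $(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)$ for all
$x,y,z\in X$.
\end{defin}

We put $\tau_x:=\sigma_x^{-1}$. The defining identity is then equivalent to
\begin{equation}\label{cyc}
\tau_x\tau_{x\cdot y}=\tau_y\tau_{y\cdot x}.
\end{equation}
By \cite[Propositions 1--2]{R05}, the formula $r(x,y)=(\tau_x(y),\tau_x(y)\cdot x)$ gives a
bijection between cycle sets and involutive non-degenerate solutions. As in \cite{Ca}, we
state everything for cycle sets.

The \emph{permutation group} $\G(X)$ is generated by the $\tau_x$, and $X$ is
\emph{uniconnected} if $\G(X)$ is regular on $X$. The \emph{retraction} $\Ret(X)$ is
obtained by identifying $x$ and $y$ whenever $\tau_x=\tau_y$. The \emph{multipermutation
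level} $\mpl(X)$ is the least $k$ with $|\Ret^k(X)|=1$.

\section{Left braces: notation and basic facts}

\begin{defin}[\cite{R07a,CJO}]
A \emph{left brace} is a set $A$ with an abelian group law $+$ and a group law $\circ$ such
that every map $\lambda_a\colon b\mapsto -a+a\circ b$ is additive.
\end{defin}

The two groups share the identity $0$, and $a^-$ denotes the inverse of $a$ in
$(A,\circ)$. The map $a\mapsto\lambda_a$ is a homomorphism $(A,\circ)\to\Aut(A,+)$, whose
kernel is the \emph{socle} $\Soc(A)$. The brace is \emph{trivial} if $\Soc(A)=A$, and
\emph{cyclic} if $(A,+)$ is cyclic. A Sylow subgroup of $(A,+)$ is invariant under every
$\lambda_a$. It is therefore a subbrace, and a Sylow subgroup of $(A,\circ)$ as well.

Let $H$ be a left brace, $N$ a trivial one, and $\alpha\colon(H,\circ)\to\Aut(N,+)$ a
homomorphism. The \emph{semidirect product} $N\rtimes_\alpha H$ is the left brace with
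additive group $N\oplus H$ and $\lambda_{(b,c)}(b',c')=(\alpha(c)(b'),\lambda_c(c'))$.

The next result is well known. We include a proof to keep the paper self-contained.

\begin{prop}\label{perm}
For every cycle set $X$, the group $\G(X)$ is the multiplicative group of a left brace in
which the $\tau_x$ generate the additive group and $\lambda_a(\tau_x)=\tau_{a(x)}$.
\end{prop}

\begin{proof}
For $x\in X$ define $t_x\colon\G(X)\to\G(X)$ by $t_x(a):=a\tau_{a^{-1}(x)}$. Put
$u:=a^{-1}(x)$ and $v:=a^{-1}(y)$. The inverse of the element $t_x(a)$ sends $x$ to $T(u)$
and $y$ to $u\cdot v$. The first fact shows that $t_x(a)$ determines $u$, and hence $a$, so
$t_x$ is a permutation. The second gives $t_yt_x(a)=a\tau_u\tau_{u\cdot v}$, so $t_x$ and
$t_y$ commute by \eqref{cyc}.

Since $t_{a(x)}(a)=a\tau_x$, the abelian group generated by the $t_x$ is transitive on
$\G(X)$, and thus regular. Transport its group law to $\G(X)$ along $t\mapsto t(\id)$. We
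obtain an addition for which the $\tau_x$ are generators and $t_x(a)=a+\tau_x$. Finally,
the identity $a\,t_x(b)=t_{a(x)}(ab)$ reads
$\lambda_a(b+\tau_x)=\lambda_a(b)+\tau_{a(x)}$. Hence $\lambda_a(\tau_x)=\tau_{a(x)}$ and
$\lambda_a$ is additive.
\end{proof}

\section{Cyclic left braces of odd size and Z-groups}

This section contains everything we need about cyclic left braces. For integers $e\ge1$ and
$k\ge0$ we write $[k]_e:=1+e+\dots+e^{k-1}$, so that $[k+l]_e=[k]_e+e^k[l]_e$. We begin
with a classical fact of arithmetic.

\begin{lemma}\label{geom}
Let $t$ be odd, and suppose that every prime divisor of $t$ divides $e-1$. Then
$[k]_e\equiv[l]_e\pmod t$ if and only if $k\equiv l\pmod t$.
\end{lemma}

\begin{proof}
Let $p$ be a prime divisor of $t$. We have $[k]_e\equiv k\pmod p$ and
$[pk]_e=[p]_e[k]_{e^p}$. Since $p$ is odd, we also have $[p]_e\equiv p\pmod{p^2}$. By
induction, $[k]_e$ and $k$ are divisible by the same powers of $p$. Now use
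$[k]_e-[l]_e=e^l[k-l]_e$ for $k\ge l$.
\end{proof}

\begin{prop}\label{zgroup}
A left brace $A$ of odd size is cyclic if and only if $(A,\circ)$ is a Z-group.
\end{prop}

\begin{proof}
Passing to Sylow subgroups, we may assume that $|A|>1$ is a power of an odd prime $p$.
Suppose that $c$ generates $(A,+)$. Then $\lambda_c$ is multiplication by an integer $e$,
and $e\equiv1\pmod p$ because $\lambda_c$ has $p$-power order. The $k$-th power of $c$ in
$(A,\circ)$ is $[k]_ec$, so $c$ generates $(A,\circ)$ by Lemma~\ref{geom}.

Conversely, suppose that $c$ generates $(A,\circ)$. Then $x\mapsto c+\lambda_c(x)$ induces
an affine map of $A/pA\cong\mathbb{F}_p^k$ which is a single cycle. Represent it by a
matrix $M\in\mathrm{GL}_{k+1}(\mathbb{F}_p)$. This matrix has order $p^k$, so it is
unipotent and $(M-1)^{k+1}=0$. If $k\ge2$, then $p^{k-1}\ge k+1$, and
$M^{p^{k-1}}-1=(M-1)^{p^{k-1}}=0$, a contradiction. Hence $k=1$ and $(A,+)$ is cyclic.
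\end{proof}

\begin{conv}\label{conv1}
We identify the additive group of a cyclic left brace $A$ of size $n$ with $\Z_n$. Then
$a\circ b=a+\lambda(a)b$ for a homomorphism $\lambda\colon(A,\circ)\to\Z_n^\times$, and the
additive generators are the units. We put
\[
s:=n/|\Soc(A)|,\qquad e:=\lambda(1),\qquad \delta:=\gcd(s,e-1).
\]
\end{conv}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
In a cyclic left brace $A$ the following hold.
\begin{itemize}
\item[1)] $\lambda(a)=\lambda(b)$ if and only if $a\equiv b\pmod s$.
\item[2)] $\lambda(a)\equiv1+(e-1)a\pmod s$. Thus the residues modulo $s$ of the
$\lambda(a)$ are exactly those congruent to $1$ modulo $\delta$.
\item[3)] Every prime divisor of $s$ divides $e-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in\Soc(A)$ we have $a\circ b=a+b$. Hence $\Soc(A)$ is the additive subgroup $s\Z_n$,
and the fibres $\Soc(A)\circ b$ of $\lambda$ are the classes $b+s\Z_n$. This is 1). As
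$\Z_n^\times$ is abelian, $\lambda(a\circ1)=\lambda(1\circ a)$. By 1) we get
$a+\lambda(a)\equiv1+ea\pmod s$, which is 2). If a prime divisor of $s$ did not divide
$e-1$, then by 2) it would divide some unit $\lambda(a)$. This proves 3).
\end{proof}

\begin{prop}\label{decomp}
Up to isomorphism, the cyclic left braces of odd size are the products
$A=\bar A\times\bar B$ with
\[
\bar A=A_1\times\dots\times A_v,\qquad \bar B=N\rtimes_\alpha(B_1\times\dots\times B_m).
\]
Here the $A_i$ and $B_j$ are non-zero cyclic left braces whose sizes are powers of distinct
odd primes, and $N$ is a trivial cyclic left brace of odd size prime to all of these. Every
$B_j$ acts non-trivially on $N$, and the action on every non-zero Sylow subgroup of $N$ is
non-trivial.
\end{prop}

\begin{proof}
Such a product is clearly cyclic of odd size. Conversely, let $P_1,\dots,P_t$ be the Sylow
subgroups of $(A,+)$ for the primes dividing $s$, and let $N_0$ be the sum of the others.
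Then $N_0\subseteq s\Z_n=\Soc(A)$. If $P_i$ is a $p$-group, Lemma~\ref{key} gives
$\lambda(a)\equiv1\pmod p$ for all $a$, so every $\lambda_a$ acts on $P_i$ with $p$-power
order. Therefore $P_j$ acts trivially on $P_i$ for $j\ne i$.

For $b\in N_0$ and $c_i\in P_i$ it follows that
$b+c_1+\dots+c_t=b\circ c_1\circ\dots\circ c_t$, and $\lambda$ takes the value
$\lambda(c_1)\cdots\lambda(c_t)$ on this element. This says that
$A=N_0\rtimes(P_1\times\dots\times P_t)$. Now collect in $\bar A$ the $P_i$ that act
trivially on $N_0$ and the Sylow subgroups of $N_0$ on which the action is trivial.
\end{proof}

\begin{rem}
These are the braces of \cite[Propositions 4.1--4.2]{Ca}, where $N$ is written as
$B_{m+1}\times\dots\times B_r$. We impose no ordering on the primes, and we read the last
condition on $\alpha$ given there as the last condition above.
\end{rem}

\section{Classification of the uniconnected cycle sets}

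We first construct the cycle sets and decide when two of them are isomorphic. Then we
express the result in Castelli's parameters.

\begin{defin}\label{XAg}
Let $A$ be a cyclic left brace and $g$ an additive generator. Put $g_a:=\lambda(a)g$, and
let $X(A,g)$ be the set $A$ with the operation $a\cdot b:=(g_a)^-\circ b$.
\end{defin}

Thus $\tau_a$ is left multiplication by $g_a$ in $(A,\circ)$. The $\lambda$-orbit of any
element consists of multiples of that element. So the additive generators are precisely
what \cite{Ca} calls the elements of transitive cycle bases.

\begin{lemma}\label{model}
\begin{itemize}
\item[1)] $X(A,g)$ is a uniconnected cycle set with permutation group isomorphic to
$(A,\circ)$.
\item[2)] If $F\colon X(A',h)\to X(A,g)$ is an isomorphism and $z:=F(0)$, then
$kh\mapsto kg_z$ is an isomorphism of left braces $A'\to A$. In particular,
$\lambda'(h)=\lambda(g_z)$, where $\lambda'$ refers to $A'$.
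\end{itemize}
\end{lemma}

\begin{proof}
Since $\lambda$ is a homomorphism, $g_{a\cdot b}=\lambda(g_a)^{-1}g_b$. Hence, for every
integer $k$,
\begin{equation}\label{sum}
g_a\circ(k\,g_{a\cdot b})=g_a+k\,g_b.
\end{equation}
For $k=1$ the right side is symmetric in $a$ and $b$, which gives \eqref{cyc}. For $k=-1$
and $b=a$ we get $g_a=(-g_{T(a)})^-$. So $T(a)$ determines $a=g_a\circ T(a)$, and $T$ is
bijective. With $b=a$, induction on $k\ge1$ gives
\begin{equation}\label{power}
g_a\circ g_{T(a)}\circ\dots\circ g_{T^{k-1}(a)}=k\,g_a.
\end{equation}
Every element of $A$ is a multiple of $g_a$, so the $\tau_a$ generate the group of all left
multiplications of $(A,\circ)$. This proves 1).

Conjugation by $F$ is an isomorphism between the permutation groups. By 1), it gives an
isomorphism $\psi\colon(A',\circ)\to(A,\circ)$ with $\psi(h_a)=g_{F(a)}$. Since $F$
commutes with $T$, identity \eqref{power} yields $\psi(kh)=kg_z$ for all $k\ge1$. So $\psi$
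is additive too. It then carries $\lambda'_h$ to $\lambda_{g_z}$, which proves 2).
\end{proof}

\begin{prop}\label{all}
Every uniconnected cycle set $X$ of odd size with a Z-group permutation group is isomorphic
to some $X(A,g)$.
\end{prop}

\begin{proof}
Let $A$ be the left brace on $\G(X)$ given by Proposition~\ref{perm}. It has size $|X|$, so
it is cyclic by Proposition~\ref{zgroup}. Fix $x_0\in X$ and put $g:=\tau_{x_0}$. The
elements $\tau_{a(x_0)}=\lambda(a)g$ generate $(A,+)$, so $g$ is an additive generator. The
bijection $a\mapsto a(x_0)$ sends $g_a\circ b$ to $\tau_{a(x_0)}(b(x_0))$. Hence it is an
isomorphism $X(A,g)\to X$.
\end{proof}

\begin{theor}\label{iso}
Let $g$ and $h$ be additive generators of a cyclic left brace $A$. Then
$X(A,g)\cong X(A,h)$ if and only if $g\equiv h\pmod\delta$.
\end{theor}

\begin{proof}
If the cycle sets are isomorphic, then $\lambda(h)=\lambda(\lambda(z)g)$ for some $z$, by
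Lemma~\ref{model}. Lemma~\ref{key} gives $h\equiv\lambda(z)g\pmod s$ and
$\lambda(z)\equiv1\pmod\delta$. Hence $h\equiv g\pmod\delta$.

Conversely, if $g\equiv h\pmod\delta$, Lemma~\ref{key} provides $z$ such that the unit
$u:=\lambda(z)gh^{-1}$ is congruent to $1$ modulo $s$. Then $\lambda(ua)=\lambda(a)$, so
$u(a\circ b)=(ua)\circ(ub)$. The bijection $F(a):=(ua)\circ z$ satisfies
$g_{F(a)}=\lambda(a)\lambda(z)g=uh_a$. Therefore
\[
F(h_a\circ b)=(uh_a)\circ(ub)\circ z=g_{F(a)}\circ F(b),
\]
and $F$ is an isomorphism $X(A,h)\to X(A,g)$.
\end{proof}

\begin{conv}\label{conv2}
For $A=\bar A\times\bar B$ as in Proposition~\ref{decomp}, we follow \cite{Ca} and put
$I_j:=\Soc(B_j)\cap\Ker(\alpha)$ and
\begin{gather*}
|A_i|=q_i^{\gamma_i},\qquad |\Soc(A_i)|=q_i^{d_i},\\
|B_j|=p_j^{\beta_j},\qquad |\Soc(B_j)|=p_j^{f_j},\qquad |I_j|=p_j^{f'_j}.
\end{gather*}
An element of $A$ is written $(a,b,c)$, with $a=(a_1,\dots,a_v)\in\bar A$, $b\in N$ and
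$c=(c_1,\dots,c_m)\in B_1\times\dots\times B_m$.
\end{conv}

\begin{lemma}\label{numbers}
We have $s=\prod_iq_i^{\gamma_i-d_i}\prod_jp_j^{\beta_j-f'_j}$. Moreover,
$\gcd(e-1,q_i^{\gamma_i})=q_i^{d_i}$ and $\gcd(e-1,p_j^{\beta_j})=p_j^{f_j}$.
\end{lemma}

\begin{proof}
The additive group $\Soc(A)$ is the sum of its intersections with the $A_i$, with $N$ and
with the $B_j$. These are $\Soc(A_i)$, $N$ and $I_j$, which gives $s$.

Let $P$ be one of the $A_i$ or $B_j$, and let $w$ be the component of $1$ in $P$. Then $w$
generates $(P,+)$, and $\lambda_w$ acts on $P$ as multiplication by $e$. The group
$(P,\circ)$ is cyclic by Proposition~\ref{zgroup}. For $x\in P$, the equality
$x\circ w=w\circ x$ reads $\lambda_x(w)=w+(e-1)x$. Hence
$\Soc(P)=\{x\in P\mid(e-1)x=0\}$, which has $\gcd(e-1,|P|)$ elements.
\end{proof}

We can now state the classification
\cite[Corollary 5.4, Theorem 5.8, Proposition 5.9]{Ca}.

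\begin{theor}[Castelli]\label{main}
Let $A=\bar A\times\bar B$ range over the left braces of Proposition~\ref{decomp}, and $g$
over the additive generators of $A$.
\begin{itemize}
\item[1)] Up to isomorphism, the $X(A,g)$ are exactly the uniconnected cycle sets of odd
size with a Z-group permutation group. The permutation group of $X(A,g)$ is isomorphic to
$(A,\circ)$, and non-isomorphic braces give non-isomorphic cycle sets.
\item[2)] For $g=(a,b,c)$ and $g'=(a',b',c')$, we have $X(A,g)\cong X(A,g')$ if and only if
\begin{align*}
a'_i&\equiv a_i \pmod{q_i^{\min\{\gamma_i-d_i,\,d_i\}}} &&\text{for } i=1,\dots,v,\\
c'_j&\equiv c_j \pmod{p_j^{\min\{\beta_j-f'_j,\,f_j\}}} &&\text{for } j=1,\dots,m.
\end{align*}
\item[3)] The number of isomorphism classes arising from $A$ is
\[
\prod_{i=1}^v\phi\bigl(q_i^{\min\{\gamma_i-d_i,\,d_i\}}\bigr)
\prod_{j=1}^m\phi\bigl(p_j^{\min\{\beta_j-f'_j,\,f_j\}}\bigr).
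\]
\end{itemize}
\end{theor}

\begin{proof}
Part 1) combines Propositions~\ref{zgroup}, \ref{decomp} and~\ref{all} with
Lemma~\ref{model}. By Lemma~\ref{numbers}, $\delta=\gcd(s,e-1)$ is the product of the
moduli in 2). So 2) is Theorem~\ref{iso}, read one prime at a time. Since
$\Z_n^\times\to\Z_\delta^\times$ is onto, there are $\phi(\delta)$ classes, which is 3).
\end{proof}

The classification is now proved. Lemma~\ref{key} also gives the formula for the level in
\cite[Theorem 5.3]{Ca}.

\begin{cor}\label{level}
If $A\ne0$ is as in Proposition~\ref{decomp}, then
\begin{align*}
\mpl(X(A,g))&=1+\min\{k\ge0 : s\text{ divides }(e-1)^k\}\\
&=1+\max_{i,j}\Bigl\{\Bigl\lceil\frac{\gamma_i-d_i}{d_i}\Bigr\rceil,
\Bigl\lceil\frac{\beta_j-f'_j}{f_j}\Bigr\rceil\Bigr\}.
\end{align*}
This is also the level of $A$, the number of successive quotients by the socle needed to
reach $0$.
\end{cor}

\begin{proof}
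By Lemma~\ref{key}, $\tau_a=\tau_b$ if and only if $a\equiv b\pmod s$, and $A/\Soc(A)$ is
the brace on $\Z_s$ with $\lambda(a)=1+(e-1)a$. Hence
$\Ret(X(A,g))=X(A/\Soc(A),g)$. A brace on $\Z_t$ with this formula for $\lambda$ has socle
of index $t/\gcd(t,e-1)$, and its quotient by the socle obeys the same formula. By
induction, $\Ret^{k+1}(X(A,g))$ has $s/\gcd(s,(e-1)^k)$ elements. This gives the first
equality, and the minimum exists by Lemma~\ref{key}. The second equality follows from
Lemma~\ref{numbers}.
\end{proof}

We finish the section by showing that one residue is enough to describe each cycle set.
Let $n$ be odd. Call $e\in\Z_n^\times$ \emph{admissible} if its multiplicative order $s$
divides $n$ and every prime divisor of $s$ divides $e-1$. For such an $e$,
Lemma~\ref{geom} allows us to define $\lambda\colon\Z_n\to\Z_n^\times$ by
\begin{equation}\label{explicit}
\lambda(a):=e^k\quad\text{whenever}\quad a\equiv[k]_e\pmod s.
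\end{equation}

\begin{theor}\label{normal}
Let $n$ be odd.
\begin{itemize}
\item[1)] Formula \eqref{explicit} gives a bijection $e\mapsto A(n,e)$ from the admissible
residues to the left braces with additive group $\Z_n$.
\item[2)] Every uniconnected cycle set of size $n$ with a Z-group permutation group is
isomorphic to some $X(n,e):=X(A(n,e),1)$.
\item[3)] $X(n,e)\cong X(n,e')$ if and only if $e'=e^k$ for some
$k\equiv1\pmod{\gcd(s,e-1)}$.
\end{itemize}
\end{theor}

\begin{proof}
1) Let $e$ be admissible. If $a\equiv[k]_e$ and $b\equiv[l]_e$ modulo $s$, then
$a+\lambda(a)b\equiv[k+l]_e$. Hence $\lambda(a+\lambda(a)b)=\lambda(a)\lambda(b)$. The
permutations $x\mapsto a+\lambda(a)x$ are thus closed under composition, so
$a\circ b:=a+\lambda(a)b$ is a group law. It defines a left brace with $\lambda(1)=e$.

Conversely, take a left brace on $\Z_n$, with $s$ and $e$ as in Convention~\ref{conv1}.
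The $k$-th power of $1$ is $[k]_e$, so $\lambda([k]_e)=e^k$. By Lemmas~\ref{geom}
and~\ref{key}, $e^k=e^l$ if and only if $k\equiv l\pmod s$. So $e$ has order $s$, it is
admissible, and \eqref{explicit} holds.

2) Relabelling a brace $A$ by $a\mapsto h^{-1}a$ turns the generator $h$ into $1$. By 1),
this gives $X(A,h)\cong X(n,\lambda(h))$. Now apply Proposition~\ref{all}.

3) Let $A=A(n,e)$. If $X(n,e')\cong X(n,e)$, then $e'=\lambda(\lambda(z))$ for some $z$, by
Lemma~\ref{model}. Conversely, for $e'$ of this form, Theorem~\ref{iso} gives
$X(n,e')\cong X(A,\lambda(z))\cong X(n,e)$. By Lemma~\ref{key}, the values
$\lambda(\lambda(z))$ are the $\lambda(a)$ with $a\equiv1\pmod\delta$. Since
$[k]_e\equiv k\pmod\delta$, these are the $e^k$ with $k\equiv1\pmod\delta$.
\end{proof}

\begin{ex}
For $n=27$ the admissible residues are those congruent to $1$ modulo $3$. They fall into
the classes $\{1\}$, $\{10\}$, $\{19\}$, $\{4,13,22\}$ and $\{7,16,25\}$, of levels
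$1,2,2,3,3$. This agrees with the count $2p-1$ for size $p^3$ in \cite{JPZ,DW}.
\end{ex}

\section{The case of square-free size}

Every group of square-free order is a Z-group, so the previous section covers all the
uniconnected cycle sets of odd square-free size (compare \cite[Section 6]{Ca}).

\begin{cor}
Let $n>1$ be odd and square-free. The cycle sets $X(n,e)$, where $e$ runs over the units of
$\Z_n$ whose order divides $\gcd(n,e-1)$, represent each uniconnected cycle set of size $n$
exactly once up to isomorphism. The level of $X(n,e)$ is $1$ if $e=1$, and $2$ otherwise. A
given brace $\bar A\times\bar B$ of size $n$ yields $\phi(|B_1\times\dots\times B_m|)$ of
them.
\end{cor}

\begin{proof}
A divisor $s$ of $n$ is square-free, so a residue is admissible exactly when its order $s$
divides $\gcd(n,e-1)$. Then $\delta=s$, and the first two claims follow from
Theorem~\ref{normal} and Corollary~\ref{level}. For the last one, apply
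Theorem~\ref{main} with $d_i=\gamma_i=1$, $f_j=\beta_j=1$ and $f'_j=0$.
\end{proof}

\end{document}
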